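\documentclass[reqno, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{observation}[subsubsection]{Observation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\nf}{\mathfrak{n}}
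\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Bol's theorem for webs with leaves of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of G.~Bol, a planar web whose $3$-subwebs are all parallelizable consists of pencils of lines, with a single exception: the $5$-web on the moduli space of five points of the projective line. D.~Damiano extended this classification to webs of curves in any dimension.

In this article we extend it to leaves of any dimension $r$. Consider a $d$-web on a manifold of dimension $mr$, all of whose $(m+1)$-subwebs are parallelizable. We show that it is polynomial, or fibres onto a web of pencils of lines, or fibres onto the web of forgetful maps on the moduli space of $d$ points of $\PP^{d-m-2}$. The last case requires $d\leq m+r+2$, and when equality holds the fibration is an equivalence. The proof attaches to the web a finite-dimensional Lie algebra with $d$ subalgebras, which is a complete invariant, and determines its minimal non-nilpotent quotients.
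\end{abstract}

\maketitle

\section{Introduction}

This article deals with the local classification of the webs whose smallest non-trivial subwebs are all parallelizable. We begin with the vocabulary and with the classical results, in which the leaves are curves. We then state what these results become when the leaves have arbitrary dimension. General accounts of web geometry can be found in \cite{BB,Gol,PP}.

\subsection{Background and conventions}
Manifolds, foliations and maps are holomorphic, and are considered as germs at a base point $o$ unless we say otherwise. Lie algebras denoted by gothic letters are complex and finite-dimensional. We fix integers $m\geq 2$ and $n\geq 1$, and we write $d=m+n$ and $D=\{1,\dots,d\}$. A subset of $D$ is a \emph{basis} if it has $m$ elements and a \emph{circuit} if it has $m+1$ elements. We abbreviate $S\cup\{c\}$ and $S\setminus\{c\}$ to $S\cup c$ and $S\setminus c$.

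\subsubsection{Webs and their fibrations}
A \emph{web of type $(m,n,r)$} is a family $\W=(F_a)_{a\in D}$ of foliations with leaves of dimension $r$, on a manifold $X$ of dimension $mr$, such that $TX=\bigoplus_{a\in B}TF_a$ for every basis $B$. For $m=2$ these are the usual $d$-webs of codimension $r$ in dimension $2r$. A web is \emph{parallelizable} if there are coordinates in which all the distributions $TF_a$ are constant.

We call $\W$ a \emph{Thomsen web} if the subweb $(F_a)_{a\in T}$ is parallelizable for every circuit $T$. For $m=2$ this means that Thomsen's closure condition holds in each $3$-subweb (see \cite{AG}). For $r=1$, Thomsen webs are known as \emph{hexagonal} webs when $m=2$ and as \emph{quadrilateral} webs when $m\geq 3$.

A \emph{fibration} of $\W$ onto a web $\W'$ of type $(m,n,r')$ is a submersion $\varphi\colon X\to X'$ such that $d\varphi(TF_a)=TF'_a$ for all $a$. The foliations $F_a$ then cut out a web of type $(m,n,r-r')$ on the fibre through $o$, which we call the \emph{fibre} of $\varphi$. If $r=r'$, then $\varphi$ is an \emph{equivalence}.

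\subsubsection{Webs of curves}
Given $d$ points of $\PP^m$, called \emph{centres}, the lines through each of them form a foliation. Near a point where these foliations form a web, we call it a \emph{pencil web}. It is \emph{proper} if $n\geq2$ and the centres do not lie in a hyperplane.

K.~Mayrhofer and K.~Reidemeister showed that hexagonal $4$-webs are equivalent to pencil webs. G.~Bol proved the same for all hexagonal webs, with the exception of the $5$-web defined on $\mathcal M_{0,5}$ by the five forgetful maps \cite{Bol,BB}. This exceptional web carries Abel's five-term relation, and it is the first case of the constructions of I.~M.~Gelfand and R.~MacPherson on spaces of projective configurations \cite{GM}. D.~Damiano proved that a quadrilateral web is equivalent either to a pencil web or to the web of forgetful maps on $\mathcal M_{0,m+3}$ \cite{Dam}. We refer to \cite{Pir1} for a recent account of his work and of its history.

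\subsection{Leaves of higher dimension}
For $r\geq 2$, webs with $m+1$ foliations have been studied in depth since the work of S.-S.~Chern \cite{Che}, in particular by M.~A.~Akivis and V.~V.~Goldberg \cite{AG,Gol}. As far as we know, however, no counterpart of the theorems of Bol and Damiano has been obtained for any $r\geq 2$. The question of characterizing a web with higher-dimensional leaves in the manner of Bol was raised again by L.~Pirio \cite{Pir2}, in connection with a web related to the spinor tenfold which is not of the type considered here. Our answer for Thomsen webs involves two families besides the pencil webs.

\begin{definition}
Let $n\geq 3$. Consider the $d$-tuples of points of $\PP^{n-2}$ in which any $n$ points form a projective frame. Their space of orbits under $\mathrm{PGL}_{n-1}$ is a manifold of dimension $m(n-2)$. Let $F_a$ be its foliation by the fibres of the map which forgets the $a$-th point. A germ of $(F_a)_{a\in D}$ at any point is a \emph{configuration web}. It has type $(m,n,n-2)$.
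\end{definition}

\begin{definition}
A web is \emph{polynomial} if it is equivalent to a germ of a web defined on the whole of $\C^{mr}$ such that, for each circuit $T$, the subweb $(F_a)_{a\in T}$ is made constant by a polynomial automorphism of $\C^{mr}$.
\end{definition}

\begin{theorem}\label{TheoremMain}
For a Thomsen web $\W$ of type $(m,n,r)$, exactly one of the following holds:
\begin{enumerate}
\item $\W$ is polynomial;
\item $\W$ admits a fibration onto a proper pencil web or onto a configuration web.
\end{enumerate}
Moreover, there are Thomsen webs $\W=\W_0,\W_1,\dots,\W_k$ such that $\W_k$ is polynomial (possibly reduced to a point) and such that, for $i<k$, the web $\W_{i+1}$ is the fibre of a fibration of $\W_i$ onto a proper pencil web or onto a configuration web.
\end{theorem}

Let us call a Thomsen web \emph{of Bol type} if it admits a fibration onto a configuration web.

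\begin{theorem}\label{TheoremThreshold}
If $\W$ is not of Bol type, then the sequence of Theorem \ref{TheoremMain} can be chosen to involve pencil webs only. If $\W$ is of Bol type, then
\[ m+3\leq d\leq m+r+2, \]
and $d=m+r+2$ if and only if $\W$ is equivalent to a configuration web.
\end{theorem}

Thus the number $5$ in Bol's theorem becomes $r+4$ in codimension $r$, and Bol's web becomes the web of $r+4$ points in $\PP^r$. For $r=1$, polynomial webs are parallelizable and we recover the theorems of Bol and Damiano, neither of which is used in the proof. For large $r$, polynomial webs are plentiful (Example \ref{ExampleCoefficients}). We show that they correspond to nilpotent Lie algebras, but we do not list them.

\subsection{Content}
In Section \ref{SectionAlgebra} we show that the linear relations between the tangent spaces of a Thomsen web form a Lie algebra from which the web can be rebuilt. The bracket is that of a matched pair of Lie algebroids \cite{Mok}, extended to $d$ summands, and we use the standard construction of the isotropy algebra of a transitive algebroid \cite{Mac}. No knowledge of algebroids is needed. In Section \ref{SectionSimple} we determine the simple quotients of this Lie algebra, which produce the configuration webs. Section \ref{SectionSolvable} treats solvable algebras, which produce the pencil webs and the polynomial webs. The two theorems are deduced in Section \ref{SectionClassification}, and Section \ref{SectionFurther} lists some remaining questions.

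\section{The Lie algebra of a Thomsen web}\label{SectionAlgebra}

\subsection{Thomsen algebras}

\begin{definition}
A \emph{Thomsen algebra of type $(m,n,r)$} is a Lie algebra $\g$ together with subalgebras $(\g^a)_{a\in D}$ of codimension $r$ such that, with $V_a=\g/\g^a$:
\begin{enumerate}
\item the map $\g\to\bigoplus_{a\in I}V_a$ is bijective whenever $|I|=n$;
\item the intersection of any $n-1$ of the $\g^a$ is abelian.
\end{enumerate}
For $S\subseteq D$ we write $\g_S=\bigcap_{a\notin S}\g^a$. Condition (2) says that $\g_T$ is abelian for each circuit $T$.
\end{definition}

\begin{observation}\label{ObservationBasic}
Let $B$ be a basis. Condition (1) for $I=D\setminus B$ shows that
\begin{equation}\label{EquationSum}
\g_S=\bigoplus_{c\in S\setminus B}\g_{B\cup c}\qquad\text{whenever } B\subseteq S,
\end{equation}
and that $\g_T\to V_a$ is bijective for each circuit $T$ and each $a\in T$. In particular, if $|Q|=m+2$, then
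\begin{equation}\label{EquationTwo}
\g_Q=\g_T\oplus\g_{T'}\qquad\text{for any two distinct circuits } T,T'\subseteq Q.
\end{equation}
If $n\geq2$, then $\g^f$ with the subalgebras $\g^f\cap\g^a$, $a\neq f$, is a Thomsen algebra of type $(m,n-1,r)$. If we keep only $n+2$ of the subalgebras $\g^a$, then $\g$ becomes a Thomsen algebra of type $(2,n,r)$.
\end{observation}

The next lemma is the Lie algebra form of a theorem of N.~It\^o \cite{Ito}.

\begin{lemma}\label{LemmaIto}
If $|Q|=m+2$, then the derived algebra of $\g_Q$ is abelian.
\end{lemma}
\begin{proof}
Use \eqref{EquationTwo}. Let $x,x_1\in\g_T$ and $y,y_1\in\g_{T'}$. Write $[y,x_1]=x_2+y_2$ and $[x,y_1]=x_3+y_3$, with $x_i\in\g_T$ and $y_i\in\g_{T'}$. Since both summands are abelian,
\[ [y,[x,[x_1,y_1]]]=[y,[x_1,y_3]]=[x_2,y_3]=[x,[x_2,y_1]]=[x,[y,[x_1,y_1]]]. \]
Hence $[[x,y],[x_1,y_1]]=0$.
\end{proof}

\begin{definition}
Let $\g$ be a Thomsen algebra. A surjective Lie algebra homomorphism $\pi\colon\g\to\q$ is \emph{balanced} if the subalgebras $\q^a=\pi(\g^a)$ all have the same codimension $r'$, and $\dim\q=nr'$.
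\end{definition}

\begin{lemma}\label{LemmaBalanced}
If $\pi$ is balanced, then $\q$ is a Thomsen algebra of type $(m,n,r')$, and $\q_T=\pi(\g_T)$ for every circuit $T$. The kernel $\kk$ of $\pi$, with the subalgebras $\kk\cap\g^a$, is a Thomsen algebra of type $(m,n,r-r')$.
\end{lemma}
\begin{proof}
For $|I|=n$, the map $\q\to\bigoplus_{a\in I}\q/\q^a$ is surjective, hence bijective. So \eqref{EquationSum} holds in $\q$. The subspaces $\pi(\g_{B\cup c})\subseteq\q_{B\cup c}$ span $\q$, so these inclusions are equalities, and $\q_{B\cup c}$ is abelian. Finally, $\kk/(\kk\cap\g^a)$ is the kernel of $\g/\g^a\to\q/\q^a$, so it has dimension $r-r'$. The map $\kk\to\bigoplus_{a\in I}\kk/(\kk\cap\g^a)$ is injective, hence bijective, and $\kk_T\subseteq\g_T$ is abelian.
\end{proof}

\subsection{From algebras to webs}
We use the following form of Lie's theory of local actions (see \cite{GOV1}). Given a subalgebra $\h\subseteq\g$, there is a germ $(Y,o)$ on which $\g$ acts transitively by vector fields with isotropy algebra $\h$. It is unique up to equivariant isomorphism. A surjective homomorphism which maps isotropy algebra onto isotropy algebra induces an equivariant submersion between such germs.

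Let $\g$ be a Thomsen algebra, and let $Y_a$ be the germ associated with $\g^a$. The diagonal action of $\g$ on $P=\prod_{a\in D}Y_a$ is locally free. Let $X$ be the germ of its space of orbits. The foliation of $P$ by the copies of $Y_a$ is $\g$-invariant, and no non-zero vector is tangent both to it and to an orbit. It therefore descends to a foliation $F_a$ of $X$. We write $\W(\g)=(F_a)_{a\in D}$.

\begin{proposition}\label{PropositionModel}
For each basis $B$ there is an isomorphism $X\cong\prod_{a\in B}Y_a$ under which the $F_a$ with $a\in B$ are the foliations by the factors, while $F_c$, for $c\notin B$, is the foliation by the orbits of $\g_{B\cup c}$. The family $\W(\g)$ is a Thomsen web of type $(m,n,r)$. A balanced homomorphism $\g\to\q$ with kernel $\kk$ induces a fibration $\W(\g)\to\W(\q)$ with fibre $\W(\kk)$.
\end{proposition}
\begin{proof}
By condition (1), the slice $\{y\in P\mid y_c=o\text{ for all }c\notin B\}$ is complementary to the orbits, so it maps isomorphically onto $X$. Let $c\notin B$. Each vector of $T_oY_c$ is the value of a unique $x\in\g_{B\cup c}$, and $x$ vanishes at the base point of $Y_e$ for $e\notin B\cup c$. Modulo the orbits, this vector is thus the opposite of the value of $x$ on $\prod_{a\in B}Y_a$. This proves the first assertion.

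The abelian algebra $\g_{B\cup c}$ acts simply transitively on each $Y_a$ with $a\in B$. Its flows identify $Y_a$ with a germ of the vector space $\g_{B\cup c}$, acting on itself by translations. In these coordinates $TF_c$ is the diagonal of $(\g_{B\cup c})^m$. So the subweb indexed by $B\cup c$ is parallelizable.

A balanced homomorphism induces equivariant submersions $Y_a\to Y'_a$, and hence a fibration. The fibre of $Y_a\to Y'_a$ through $o$ is the orbit of $\kk$, whose isotropy algebra is $\kk\cap\g^a$. Since $\q_{B\cup c}$ acts freely on $Y'_a$ for $a\in B$, an element of $\g_{B\cup c}$ is tangent to the fibre exactly when it lies in $\kk$. Hence the fibre is $\W(\kk)$.
\end{proof}

\begin{example}\label{ExampleConfiguration}
Let $n\geq3$, and let $(p_a)_{a\in D}$ be points of $\PP^{n-2}$, any $n$ of which form a frame. Take $\g=\sll_{n-1}$ and let $\g^a$ be the stabilizer of $p_a$. Then $\dim\g=n(n-2)$, any $n$ of the stabilizers meet in zero, and any $n-1$ of them meet in a Cartan subalgebra. We obtain a Thomsen algebra, and $\W(\g)$ is the configuration web at the point $(p_a)$.

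Explicitly, let $m=2$ and $r=n-2$. Fix $p_3,\dots,p_{r+4}$ and let $(p_1,p_2)=(x,y)$ vary in $\PP^r\times\PP^r$. For $c\geq3$, let $\lambda_0,\dots,\lambda_r$ be homogeneous coordinates whose vertices are the $p_e$ with $e\notin\{1,2,c\}$. Then $F_c$ has the first integral
\[ \big(\lambda_0(x)/\lambda_0(y):\dots:\lambda_r(x)/\lambda_r(y)\big). \]
For $r=1$ this is Bol's web.
\end{example}

\begin{example}\label{ExamplePencil}
Let $\q$ be a vector space of dimension $n$ with linear forms $\kappa$ and $(\xi_a)_{a\in D}$, any $n$ of the $\xi_a$ being independent. The bracket
\begin{equation}\label{EquationAlmostAbelian}
[x,y]=\kappa(x)y-\kappa(y)x
\end{equation}
and the subalgebras $\q^a=\Ker\xi_a$ make $\q$ a Thomsen algebra of type $(m,n,1)$. We may take $Y_a=(\C,0)$, on which $x$ acts by $(\xi_a(x)-\kappa(x)y_a)\,\partial/\partial y_a$.

Embed $P\subseteq\C^d$ in $\PP^d$ by $y\mapsto(1:y)$. The vector field of $x$ is tangent to the lines through the point $(\kappa(x):\xi(x))$. Hence the orbits are the fibres of the linear projection $\PP^d\dashrightarrow\PP^m$ from the subspace $L=\{(\kappa(x),\xi(x))\mid x\in\q\}$. It follows that $\W(\q)$ is the pencil web whose centres are the images of the coordinate points at infinity. These centres lie in a hyperplane if and only if $\kappa=0$.

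Every pencil web arises in this way. Indeed, if $q_0\in\C^{m+1}$ represents the base point and the $q_a$ represent the centres, take for $L$ the kernel of $(t,y)\mapsto tq_0+\sum y_aq_a$.
\end{example}

\begin{example}\label{ExampleCoefficients}
Let $\q$ be a Thomsen algebra and let $J$ be a finite-dimensional commutative associative algebra, with or without unit. Then $J\otimes\q$, with the subalgebras $J\otimes\q^a$, is a Thomsen algebra. Taking $J=t\C[t]/(t^N)$ and $\q$ as in Example \ref{ExampleConfiguration}, we get nilpotent Thomsen algebras of arbitrarily large derived length.
\end{example}

\subsection{From webs to algebras}\label{SectionFromWebs}
Let $\W$ be a Thomsen web. Write $\F_a$ for the module of vector fields tangent to $F_a$, and set
\[ \E_S=\bigoplus_{a\in S}\F_a,\qquad \E=\E_D,\qquad \rho(s)=\sum_{a\in D}s_a\quad(s\in\E). \]
Two foliations always belong to a parallelizable subweb, so $[\F_a,\F_b]\subseteq\F_a+\F_b$, and this sum is direct if $a\neq b$. We define a skew-symmetric $\C$-bilinear bracket on $\E$ as follows: for $u\in\F_a$ and $v\in\F_b$, let $\lb u,v\rb$ be the unique element of $\E_{\{a,b\}}$ which $\rho$ sends to $[u,v]$. Each $\E_S$ is closed under this bracket, and
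\begin{equation}\label{EquationLeibniz}
\rho\lb s,s'\rb=[\rho s,\rho s'],\qquad \lb s,fs'\rb=f\lb s,s'\rb+(\rho s\cdot f)\,s'
\end{equation}
for every function $f$.

\begin{lemma}
The bracket $\lb-,-\rb$ satisfies the Jacobi identity.
\end{lemma}
\begin{proof}
By \eqref{EquationLeibniz}, the Jacobiator is linear over the ring of functions in each argument. Any three of the foliations belong to a parallelizable subweb, since $m+1\geq3$. It is therefore enough to test the identity on vector fields which are constant in common coordinates, and their brackets vanish.
\end{proof}

The kernel $\R$ of $\rho$ is the module of sections of a vector bundle of rank $nr$. By \eqref{EquationLeibniz} it is closed under the bracket, which is linear over functions on $\R$. Its fibre
\[ \g(\W)=\Ker\Big(\bigoplus_{a\in D}T_oF_a\to T_oX\Big) \]
is thus a Lie algebra. Each $\R\cap\E_S$ is the module of sections of a subbundle and is closed under the bracket. Hence the elements of $\g(\W)$ with vanishing $a$-th component form a subalgebra $\g(\W)^a$. For a circuit $T$, the module $\R\cap\E_T$ is generated by the sections which are constant in parallelizing coordinates, so $\g(\W)_T$ is abelian. Thus $\g(\W)$ is a Thomsen algebra of the same type as $\W$.

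\begin{theorem}\label{TheoremCorrespondence}
Every Thomsen web $\W$ is equivalent to $\W(\g(\W))$, and every Thomsen algebra $\g$ is isomorphic to $\g(\W(\g))$.
\end{theorem}
\begin{proof}
Fix a basis $B$. Each vector field $v$ on $X$ has a unique lift $\tilde v\in\E_B$, and $v\mapsto\tilde v$ preserves brackets. By \eqref{EquationLeibniz}, $\nabla_vs=\lb\tilde v,s\rb$ is a connection on $\R$. By the Jacobi identity it is flat, and its horizontal sections form a Lie algebra. Evaluation at $o$ identifies this algebra with $\g(\W)$.

Let $c\notin B$, and choose any coordinates parallelizing the subweb indexed by $B\cup c$. The constant sections of $\R\cap\E_{B\cup c}$ are horizontal. They are therefore the horizontal sections with value in $\g(\W)_{B\cup c}$.

Write $X=\prod_{a\in B}X_a$, in such a way that the $F_a$ with $a\in B$ are the foliations by the factors. Let $s$ and $s'$ be horizontal and let $a\in B$. If $v$ is a coordinate vector field of another factor, the $a$-th component of the equation $\nabla_vs=0$ reads $[v,s_a]=0$. So $s_a$ is a vector field on $X_a$. Moreover $\lb s_a,s'\rb=\lb s,s'_a\rb=0$, whence
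\[ \lb s-s_a,s'-s'_a\rb=\lb s,s'\rb+\lb s_a,s'_a\rb. \]
The left-hand side lies in $\E_{D\setminus a}$, so that
\begin{equation}\label{EquationAction}
\lb s,s'\rb_a=-[s_a,s'_a].
\end{equation}
Hence $s\mapsto -s_a$ is a transitive action of $\g(\W)$ on $X_a$ with isotropy algebra $\g(\W)^a$. For $c\notin B$, the distribution $TF_c$ is spanned by the fields $s_c=-\sum_{a\in B}s_a$ with $s\in\g(\W)_{B\cup c}$. By Proposition \ref{PropositionModel}, $\W$ is equivalent to $\W(\g(\W))$.

Now let $\W=\W(\g)$, so that $T_oF_a=V_a$. The map $\sigma(x)=(-x+\g^a)_{a\in D}$ takes its values in $\g(\W)$. It is injective, hence bijective, and it maps $\g^a$ onto $\g(\W)^a$. For $a\in B$, the $a$-th component of the horizontal section through $\sigma(x)$ is the opposite of the vector field of $x$ on $Y_a$. Indeed, this holds for $x\in\g_{B\cup c}$ by the description of horizontal sections as constant sections, and then for all $x$ by \eqref{EquationSum}. By \eqref{EquationAction}, $[\sigma(x),\sigma(x')]$ and $\sigma([x,x'])$ have the same $a$-th component. Every index belongs to some basis, so $\sigma$ is an isomorphism.
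\end{proof}

\begin{lemma}\label{LemmaFunctorial}
A fibration $\varphi\colon\W\to\W'$ between Thomsen webs induces a surjective Lie algebra homomorphism $\g(\W)\to\g(\W')$.
\end{lemma}
\begin{proof}
Say that $s\in\E$ and $s'\in\E'$ are related if each $s_a$ is $\varphi$-related to $s'_a$. Brackets of related sections are related. Since $\R\cong\E_I$ for $|I|=n$, and likewise for $\W'$, the map induced by $d\varphi$ between the corresponding bundles is fibrewise surjective. So each element of $\g(\W)$ extends to a section in $\R$ which is related to a section in $\R'$. The lemma follows.
\end{proof}

\begin{remark}
The proof of Theorem \ref{TheoremCorrespondence} applies without change to real webs of class $C^\infty$. Such Thomsen webs are therefore equivalent to real analytic ones, and our results apply to their complexifications.
\end{remark}

\section{Simple quotients and configurations of points}\label{SectionSimple}

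A quotient of a Thomsen algebra need not be balanced, so it need not correspond to a web. We show that simple quotients always do. The closest results that we know of concern generically multiply transitive actions on a single variety: see V.~L.~Popov \cite{Pop}, and the characterization of projective space by J.~Freitag and R.~Moosa \cite{FM}. Here the spaces $Y_a$ are not assumed to be isomorphic, and the commutativity of the $\g_T$ is used instead.

\subsection{Setting up the induction}

\begin{theorem}\label{TheoremSimple}
Let $\g$ be a Thomsen algebra of type $(m,n,r)$, and let $\pi\colon\g\to\s$ be a surjection onto a non-abelian simple Lie algebra. Then $n\geq3$, the homomorphism $\pi$ is balanced, and $\s$ with the subalgebras $\s^a=\pi(\g^a)$ is isomorphic to one of the algebras of Example \ref{ExampleConfiguration}.
\end{theorem}

Until the last paragraph of this section we assume that $m=2$, and we argue by induction on $n$. If $n\leq2$, then $\g$ is solvable by Lemma \ref{LemmaIto} and there is nothing to prove. So let $n\geq3$, and assume the theorem for algebras of type $(2,n-1,r)$.

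We write $A_{abc}=\pi(\g_{\{a,b,c\}})$. By \eqref{EquationTwo} and Lemma \ref{LemmaIto}, the following holds for any four distinct indices.
\begin{equation}\label{EquationFour}
\parbox{0.8\textwidth}{Any two of $A_{abc}$, $A_{abe}$, $A_{ace}$, $A_{bce}$ have the same sum, and this sum is a subalgebra whose derived algebra is abelian.}
\end{equation}

\subsection{The subalgebras have proper images}

\begin{lemma}\label{LemmaProper}
We have $\s^f\neq\s$ for every $f\in D$.
\end{lemma}
\begin{proof}
Suppose that $\s^f=\s$, and apply the induction hypothesis to $\g^f$. We find that $l=n-3\geq1$ and that $\s=\sll(U)$ with $\dim U=l+1$. There are $l+4$ lines $p_a\subseteq U$, indexed by $a\neq f$, any $l+2$ of which form a projective frame. By Lemma \ref{LemmaBalanced}, for $a,b,c\neq f$ the algebra $A_{abc}$ is the Cartan subalgebra, of dimension $l$, which preserves the $l+1$ lines $p_e$ with $e\notin\{a,b,c,f\}$. An element of $\s$ which preserves $l+2$ of the lines is zero. In particular
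\begin{equation}\label{EquationDisjoint}
A_{abc}\cap A_{abe}=0\qquad\text{for distinct }a,b,c,e\neq f.
\end{equation}

\emph{We first show that, for $a,b\neq f$, we have $A_{abf}\subseteq A_{abc}$ for some $c\neq f$.} Put $C=D\setminus\{a,b,f\}$, so that $|C|=l+2$. Let $Z$ be the set of those $e\in C$ such that $A_{abf}$ preserves $p_e$. We have to prove that $|Z|\geq l+1$.

Fix $c\in C$, and use a basis of $U$ adapted to the lines $p_e$ with $e\in C\setminus c$. The subalgebra $A_{abf}+A_{abc}$ contains the diagonal Cartan subalgebra. It is thus spanned by the latter and by elementary matrices $E_{ij}$, with $(i,j)$ ranging over some set $\Psi$. These matrices lie in its derived algebra, so they commute. Hence $\Psi$ does not contain two pairs of the form $(k,i)$ and $(i,j)$. In other words, if $(i,j)\in\Psi$, then the subalgebra preserves $p_i$, and so $i\in Z$. We have obtained
\begin{equation}\label{EquationImage}
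A_{abf}\,p_j\subseteq p_j+\sum_{i\in Z\setminus c}p_i\qquad\text{for all distinct } j,c\in C.
\end{equation}
Assume that $|Z|\leq l$, and choose $j\in C\setminus Z$. By \eqref{EquationImage}, $Z$ is not empty. The lines indexed by $Z\cup j$ are linearly independent. Intersecting the right-hand sides of \eqref{EquationImage} over all $c\in Z$, we get $A_{abf}\,p_j\subseteq p_j$. This contradicts $j\notin Z$.

\emph{We now derive a contradiction.} By \eqref{EquationFour}, some $A_{abf}$ is non-zero. Choose $c\neq f$ with $A_{abf}\subseteq A_{abc}$. Then \eqref{EquationFour} gives $A_{acf}+A_{bcf}=A_{abc}$. After exchanging $a$ and $b$ if necessary, both $A_{abf}$ and $A_{acf}$ are non-zero subspaces of $A_{abc}$.

Choose $e\notin\{a,b,c,f\}$. By \eqref{EquationFour} and \eqref{EquationDisjoint},
\[ A_{aef}+A_{abf}=A_{abe}\oplus A_{abf}\subseteq A_{abe}+A_{abc}. \]
Hence $\dim A_{aef}\geq l$, and the first step shows that $A_{aef}=A_{aeg}$ for some $g\notin\{a,e,f\}$. There are three cases.
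\begin{itemize}
\item If $g\notin\{b,c\}$, then $A_{abe}+A_{abc}$ preserves $p_g$. So $A_{aeg}$ preserves $l+2$ of the lines, which is impossible.
\item If $g=b$, then $A_{abf}\subseteq A_{aef}+A_{abe}=A_{abe}$, contrary to \eqref{EquationDisjoint}.
\item If $g=c$, then $A_{acf}\subseteq A_{aef}+A_{ace}=A_{ace}$, again contrary to \eqref{EquationDisjoint}. \qedhere
\end{itemize}
\end{proof}

\subsection{Counting dimensions}
Let $\ell$ be the rank of $\s$ and $h$ its Coxeter number, so that $\dim\s=(h+1)\ell$. Recall that $h=\ell+1$ in type $A_\ell$, and that $h$ is even in all the other types. We need the least codimension $\mu$ of a proper subalgebra of $\s$. Its value is classical, and follows from the description of maximal subalgebras by Morozov, Karpelevich and Dynkin (see \cite[Chapter 6]{GOV3}):
\[
\begin{array}{c|cccccccc}
\s & A_\ell & B_\ell,\,C_\ell\ (\ell\geq2) & D_\ell\ (\ell\geq4) & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
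\mu & \ell & 2\ell-1 & 2\ell-2 & 5 & 15 & 16 & 27 & 57
\end{array}
\]
Moreover, the subalgebras of codimension $\ell$ in $\sll_{\ell+1}$ are the stabilizers of the points and of the hyperplanes of $\PP^\ell$. Note that $\mu\geq3\ell/2$ outside type $A$.

\begin{lemma}\label{LemmaCount}
We have $\s\cong\sll_{n-1}$, and each $\s^a$ has codimension $n-2$. In particular, $\pi$ is balanced.
\end{lemma}
\begin{proof}
Let $c_a$ be the codimension of $\s^a$. By Lemma \ref{LemmaProper} we have $c_a\geq\mu$. For $|I|=n$, the map $\s\to\bigoplus_{a\in I}\s/\s^a$ is surjective, so
\begin{equation}\label{EquationLower}
n\mu\leq\sum_{a\in I}c_a\leq(h+1)\ell.
\end{equation}
Choose $a$ with $c_a\leq(\dim\s)/n$, and let $\lf$ be a Levi factor of $\s^a$. Each simple ideal of $\lf$ is a quotient of $\g^a$. By induction, $\lf$ is a sum of copies of $\sll_{n-2}$, and $\lf=0$ if $n=3$. Hence $\dim\lf-\rk\lf=(n-2)\rk\lf$.

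The radical of $\s^a$ and a Borel subalgebra of $\lf$ span a solvable subalgebra of dimension $\dim\s-c_a-\frac12(\dim\lf-\rk\lf)$. This cannot exceed the dimension $\frac12(\dim\s+\ell)$ of a Borel subalgebra of $\s$. Therefore
\begin{equation}\label{EquationUpper}
\frac{n-2}{n}\,(h+1)\ell\leq\dim\s-2c_a\leq\ell+(n-2)\rk\lf.
\end{equation}
If $n=3$, this gives $h\leq2$, so $\s\cong\sll_2$.

Let $n\geq4$. Since $\rk\lf\leq\ell$, we obtain $h+1\leq n+1+\frac{2}{n-2}$. Thus $h\leq n$, or else $(n,h)=(4,5)$. If $\s$ were not of type $A$, then $h$ would be even, so $h\leq n$, and \eqref{EquationLower} would give $3n/2\leq n+1$, which is false. Hence $\s\cong\sll_{\ell+1}$, and \eqref{EquationLower} gives $\ell\geq n-2$.

It remains to exclude $\ell=n-1$ and $(n,\ell)=(4,4)$. A root system of type $A_\ell$ has no proper root subsystem of rank $\ell$, so $\rk\lf\leq\ell-1$. Then \eqref{EquationUpper} yields
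\[ (n-2)\ell(\ell+2)\leq n\big((n-1)\ell-n+2\big). \]
For $\ell=n-1$ this reads $n^2-4n+2\leq0$, and for $(n,\ell)=(4,4)$ it reads $48\leq40$. Both are false.

In all cases, then, $\ell=n-2$ and $\dim\s=n\ell$. So \eqref{EquationLower} is an equality for every $I$, and $c_a=\ell$ for every $a$.
\end{proof}

\subsection{Points rather than hyperplanes}

\begin{proof}[Proof of Theorem \ref{TheoremSimple}]
Identify $\s$ with $\sll_{\ell+1}$, where $\ell=n-2$. By Lemma \ref{LemmaCount}, each $\s^a$ is the stabilizer of a point or of a hyperplane of $\PP^\ell$. Any tuple of at most $n$ of these points and hyperplanes has an open orbit under $\mathrm{SL}_{\ell+1}$, because $\s$ maps onto the corresponding sum of the spaces $\s/\s^a$.

We show that they are all of the same kind. We may assume that $\ell\geq2$, so $n\geq4$. Two points $x,y$ and two hyperplanes $\phi,\psi$ have the non-constant rational invariant $\phi(x)\psi(y)/\phi(y)\psi(x)$, so they do not have an open orbit. After applying the outer automorphism if necessary, there is thus at most one hyperplane.

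Suppose that there is exactly one, say $H$, and choose $\ell$ of the points. Their orbit together with $H$ is open, so they are independent and lie outside $H$. Their common stabilizer with $H$ is the group of affine transformations of $\PP^\ell\setminus H$ which fix an affine hyperplane pointwise. Its Lie algebra is not abelian, since $\ell\geq2$. But this Lie algebra is the intersection of $n-1$ of the $\s^a$, which is abelian by Lemma \ref{LemmaBalanced}.

So all the $\s^a$ are stabilizers of points. Any $n$ of these points have an open orbit, and hence form a frame. This completes the induction for $m=2$.

For arbitrary $m$, apply the case $m=2$ to each family of $n+2$ of the subalgebras $\g^a$ (Observation \ref{ObservationBasic}). Any two indices, and any $n$ indices, belong to such a family. So again the $\s^a$ are all of the same kind, and any $n$ of the corresponding points form a frame.
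\end{proof}

\section{The solvable case}\label{SectionSolvable}

\subsection{Quotients of dimension two}
Write $\aff$ for the non-abelian Lie algebra of dimension $2$. The following fact is standard.

\begin{lemma}\label{LemmaAff}
A solvable Lie algebra $\g$ which is not nilpotent has $\aff$ as a quotient.
\end{lemma}
\begin{proof}
The ideal $\nf=[\g,\g]$ is nilpotent, so the weights of $\g$ on $\nf$ are sums of weights of $\g$ on $\nf/[\nf,\nf]$. One of the latter, say $\kappa$, is therefore non-zero. Since $\g$ acts on $\nf/[\nf,\nf]$ by commuting operators, this module has a one-dimensional quotient of weight $\kappa$. Passing to a quotient of $\g$, we may assume that $\nf$ itself is one-dimensional of weight $\kappa$. Choose $x$ with $\kappa(x)=1$. Its centralizer $\h$ is an abelian complement to $\nf$. Then $\h\cap\Ker\kappa$ is central, and the quotient by it is $\aff$.
\end{proof}

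Such a quotient is not balanced when $n>2$. It can, however, be enlarged to a balanced one.

\begin{proposition}\label{PropositionRankOne}
Let $\g$ be a Thomsen algebra of type $(m,n,r)$. Every surjection $\pi\colon\g\to\aff$ factors through a balanced homomorphism onto a Thomsen algebra of type $(m,n,1)$.
\end{proposition}
\begin{proof}
For a circuit $T$, the algebra $A_T=\pi(\g_T)$ is abelian, so $\dim A_T\leq1$. Call a set $Q$ of $m+2$ indices \emph{full} if $\pi(\g_Q)=\aff$. From \eqref{EquationSum} and \eqref{EquationTwo} we get the following.
\begin{itemize}
\item[(a)] If $Q$ is full, the $A_T$ with $T\subseteq Q$ are pairwise distinct lines.
\item[(b)] For each basis $B$, the $A_{B\cup c}$ include two distinct lines. So $B$ lies in a full set.
\item[(c)] If $|Q|=m+2$ and $\pi(\g_Q)\neq0$, then $A_T=0$ for at most one circuit $T\subseteq Q$.
\end{itemize}

\emph{Step 1: a hyperplane $K_a\subseteq V_a$.} For a circuit $T\ni a$ with $A_T\neq0$, let $K_a^T$ be the image of $\g_T\cap\Ker\pi$ in $V_a$. It is a hyperplane, and we claim that it does not depend on $T$.

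Let $Q\ni a$ be full. The space $\g_Q\cap\Ker\pi$ has dimension $2r-2$, and the kernel of its map to $V_a$ is $\g_{Q\setminus a}\cap\Ker\pi$, of dimension $r-1$. Its image is thus a hyperplane. Hence
\begin{equation}\label{EquationFull}
K_a^T=\text{the image of }\g_Q\cap\Ker\pi\text{ in }V_a\qquad\text{whenever } a\in T\subseteq Q.
\end{equation}
Next, let $T$ and $T'$ contain a common basis $B\ni a$, with $A_T$ and $A_{T'}$ non-zero. If $A_T\neq A_{T'}$, then $T\cup T'$ is full and $K_a^T=K_a^{T'}$. If $A_T=A_{T'}$, we reach the same conclusion by comparing both with a third circuit provided by (b). We may thus write $K_a^B$ for this hyperplane.

Finally, let $B$ and $B'$ be bases containing $a$ such that $T=B\cup B'$ is a circuit. If $A_T\neq0$, then $K_a^B=K_a^T=K_a^{B'}$. If $A_T=0$, choose $e$ with $A_{B\cup e}\neq0$. By (c), applied to $T\cup e$, we also have $A_{B'\cup e}\neq0$. The circuits $B\cup e$ and $B'\cup e$ both contain the basis $(B\cap B')\cup e$, so again $K_a^B=K_a^{B'}$. Any two bases containing $a$ are linked by such exchanges. This proves the claim.

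\emph{Step 2: the kernel.} Let $\kk$ be the space of those $x\in\g$ whose image in $V_a$ lies in $K_a$ for every $a$. For $|I|=n$, the map
\begin{equation}\label{EquationQuotient}
\g/\kk\to\bigoplus_{a\in I}V_a/K_a
\end{equation}
is surjective, so $\kk$ has codimension at least $n$.

Fix a basis $B$ and an index $e$ with $A_{B\cup e}\neq0$. For $c\notin B$, put $T_c=B\cup c$ if $A_{B\cup c}\neq0$. Otherwise, let $T_c$ be a circuit inside $B\cup\{c,e\}$ which contains both $c$ and $e$. By (c), all the $A_{T_c}$ are non-zero. By \eqref{EquationSum} and \eqref{EquationTwo}, the $n$ spaces $\g_{T_c}$ span $\g$, so their sum is direct. The subspace $\bigoplus_c(\g_{T_c}\cap\Ker\pi)$ has codimension $n$, and it is contained in $\kk$ by Step 1. So it equals $\kk$.

We conclude that $\kk\subseteq\Ker\pi$ and that \eqref{EquationQuotient} is bijective for every $I$. In particular the image of $\kk$ in $V_a$ is $K_a$, and $\kk=\bigoplus_{c\notin B}(\kk\cap\g_{B\cup c})$ for every basis $B$. It remains to prove that $\kk$ is an ideal.

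\emph{Step 3: $K_a$ is stable under the adjoint action of $\g^a$ on $V_a$.} If $Q\ni a$ is full, then $\g_{Q\setminus a}$ preserves $K_a$ by \eqref{EquationFull}. It suffices to show that these subalgebras span $\g^a$.

By (b), there is a full set $Q_0\ni a$. Write it as a disjoint union $Q_0=C\cup\{b,c,e\}$ with $a\in C$, and abbreviate $A_{C\cup\{i,j\}}$ to $A_{ij}$. Let $f\notin Q_0$. Suppose that none of the sets
\[ C\cup\{b,c,f\},\qquad C\cup\{b,e,f\},\qquad C\cup\{c,e,f\} \]
is full. By (a), we then have $A_{bf}\subseteq A_{bc}\cap A_{be}=0$ and $A_{cf}\subseteq A_{bc}\cap A_{ce}=0$. This contradicts (c). So one of the three sets, say $Q_f$, is full. By \eqref{EquationTwo}, $\g_{Q_0\setminus a}+\g_{Q_f\setminus a}=\g_{(Q_0\setminus a)\cup f}$. By \eqref{EquationSum}, these spaces together with $\g_{Q_0\setminus a}$ span $\g^a$.

\emph{Step 4: $\kk$ is an ideal.} Fix $a$ and a basis $B\ni a$. By Step 2, it suffices to show that $[x,y]$ has its image in $K_a$ when $x\in\g_{B\cup c}$ and $y\in\kk\cap\g_{B\cup e}$. If $c=e$, the bracket is zero. Otherwise let $Q=B\cup\{c,e\}$, and use \eqref{EquationTwo} to write $x=x'+x''$ with $x'\in\g_{B\cup e}$ and $x''\in\g_{Q\setminus a}\subseteq\g^a$. Then $[x,y]=[x'',y]$, and Step 3 applies.
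\end{proof}

\subsection{Leaves of dimension one}

\begin{proposition}\label{PropositionPencil}
Let $\q$ be a solvable, non-abelian Thomsen algebra of type $(m,n,1)$. Then its bracket is given by \eqref{EquationAlmostAbelian} for some $\kappa\neq0$. Hence $\W(\q)$ is a proper pencil web.
\end{proposition}
\begin{proof}
For a character $\kappa$ of $\q$, let
\[ Z_\kappa=\{\xi\in\q^*\mid \xi([x,y])=\kappa(x)\xi(y)-\kappa(y)\xi(x)\text{ for all }x,y\}. \]
Thus $Z_0$ is the space of characters, and $Z_\kappa\cap Z_0=\C\kappa$ for $\kappa\neq0$. The restriction to $[\q,\q]$ of an element $\xi\in Z_\kappa$ satisfies $\xi\circ\ad x=\kappa(x)\xi$. So the images of the various $Z_\kappa$ in $[\q,\q]^*$ are linearly independent subspaces.

Let $\xi_a$ be a linear form with kernel $\q^a$. By Lie's classification of actions on the line (see \cite{GOV1}), the solvable algebra $\q$ acts on $Y_a$ through $\C$ or through $\aff$. Hence $\xi_a\in Z_{\kappa_a}$ for some character $\kappa_a$. Since $\q$ is not abelian, there is an index $a$ such that $\xi_a$ is not a character. Put $\kappa=\kappa_a\neq0$, and set
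\[ Z=Z_\kappa,\qquad Z'=\sum_{\kappa'\neq\kappa}Z_{\kappa'}. \]
By the first paragraph, $Z\cap Z'=\C\kappa$. Thus $\dim Z+\dim Z'\leq n+1$. Also $Z'\neq\q^*$, because $\xi_a\notin Z'$.

Each $\xi_b$ belongs to $Z$ or to $Z'$. Since any $n$ of the $\xi_b$ are independent, a proper subspace of dimension $k$ contains at most $k$ of them. If $Z$ were a proper subspace, we would get $d\leq n+1$, contrary to $m\geq2$. So $Z=\q^*$, which is \eqref{EquationAlmostAbelian}. We conclude by Example \ref{ExamplePencil}.
\end{proof}

\subsection{Nilpotent algebras and polynomial webs}

Let us first collect what has been proved about algebras which are not nilpotent.

\begin{corollary}\label{CorollaryNonNilpotent}
Let $\g$ be a Thomsen algebra. If $\g$ is not solvable, it has a balanced homomorphism onto an algebra of Example \ref{ExampleConfiguration}. If $\g$ is solvable but not nilpotent, then $n\geq2$ and $\g$ has a balanced homomorphism onto an algebra of Example \ref{ExamplePencil} with $\kappa\neq0$.
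\end{corollary}
\begin{proof}
The first assertion is Theorem \ref{TheoremSimple}. The second follows from Lemma \ref{LemmaAff} and Propositions \ref{PropositionRankOne} and \ref{PropositionPencil}.
\end{proof}

\begin{proposition}\label{PropositionPolynomial}
The web $\W(\g)$ is polynomial if and only if $\g$ is nilpotent.
\end{proposition}
\begin{proof}
Suppose that $\g$ is nilpotent. Let $G$ be the unipotent algebraic group with Lie algebra $\g$, and let $G^a$ and $G_T$ be the subgroups corresponding to $\g^a$ and $\g_T$. We may take for $Y_a$ the affine variety $G/G^a$. The orbits of a unipotent group on an affine variety are closed \cite{Ros}, and such a group has no non-trivial finite subgroup. Hence $G$ acts simply transitively on $\prod_{a\in I}Y_a$ for $|I|=n$, and $G_T$ acts simply transitively on $Y_a$ for $a\in T$. The orbit maps are bijective morphisms between smooth varieties, so they are isomorphisms.

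It follows that the quotient $X$ of $\prod_{a\in D}Y_a$ by $G$ is a variety, isomorphic to each of the slices $\prod_{a\in B}Y_a$. For $T=B\cup c$, the parallelizing coordinates of Proposition \ref{PropositionModel} now form an isomorphism of varieties $X\cong(\g_T)^m$. So $\W(\g)$ is polynomial.

Conversely, suppose that $\W(\g)$ is polynomial, and realize it on $\C^{mr}$. Let $T$ be a circuit and $a\in T$, and write $T=B\cup c$ with $a\in B$. Consider the action $s\mapsto-s_a$ from the proof of Theorem \ref{TheoremCorrespondence}. Its kernel $\nf_a$ is an ideal contained in $\g^a$. If $s$ belongs to some $\g_{B\cup e}$, then $s_a$ is constant in some polynomial coordinates. Hence, by \eqref{EquationSum}, $\g/\nf_a$ is an algebra of polynomial vector fields. A constant vector field acts locally nilpotently on polynomial vector fields, so each element of $\g_T$ acts nilpotently on $\g/\nf_a$.

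If $\g$ were not nilpotent, Corollary \ref{CorollaryNonNilpotent} would give a balanced quotient $\q$ with the same property: for $a\in T$, the elements of $\q_T$ act nilpotently on the quotient of $\q$ by some ideal contained in $\q^a$. In Example \ref{ExampleConfiguration} this is false, since the ideal is zero and $\q_T$ is a Cartan subalgebra. In Example \ref{ExamplePencil}, choose $a$ such that $\xi_a$ is not proportional to $\kappa$, and then $y\in\Ker\kappa$ outside $\q^a$. By \eqref{EquationSum}, there are a circuit $T\ni a$ and an element $x\in\q_T$ with $\kappa(x)=1$. Then $[x,y]=y$, so the property fails again.
\end{proof}

\section{The classification of Thomsen webs}\label{SectionClassification}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{TheoremMain}]
By Theorem \ref{TheoremCorrespondence} we may assume that $\W=\W(\g)$, with $\g\cong\g(\W)$.

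If $\g$ is nilpotent, then $\W$ is polynomial by Proposition \ref{PropositionPolynomial}. The algebras of configuration webs and of proper pencil webs are those of Examples \ref{ExampleConfiguration} and \ref{ExamplePencil}, and they are not nilpotent. By Lemma \ref{LemmaFunctorial}, $\W$ has no fibration onto such a web.

If $\g$ is not nilpotent, then $\W$ is not polynomial. Corollary \ref{CorollaryNonNilpotent} and Proposition \ref{PropositionModel} give a fibration as in (2). Its fibre is the Thomsen web $\W(\kk)$, where $\kk$ is a proper ideal of $\g$. The sequence $\W_0,\dots,\W_k$ is obtained by induction on $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremThreshold}]
By Corollary \ref{CorollaryNonNilpotent} and Lemma \ref{LemmaFunctorial}, $\W$ is of Bol type if and only if $\g(\W)$ is not solvable. If $\g(\W)$ is solvable, then so are all the algebras met in the preceding induction, and only pencil webs occur.

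If $\W$ fibres onto a configuration web, then $n\geq3$, and comparing the dimensions of the leaves gives $n-2\leq r$. These are the stated inequalities. The equality $n-2=r$ means that the fibration is an equivalence, and it holds for every configuration web.
\end{proof}

\subsection{Two special cases}

\begin{corollary}[Bol, Damiano]
A Thomsen web with $r=1$ is equivalent to a pencil web, or $d=m+3$ and it is equivalent to a germ of the web of forgetful maps on $\mathcal M_{0,m+3}$.
\end{corollary}
\begin{proof}
If $\g(\W)$ is abelian, use Example \ref{ExamplePencil} with $\kappa=0$. If it is solvable and not abelian, use Proposition \ref{PropositionPencil}. Otherwise, use Theorem \ref{TheoremThreshold}.
\end{proof}

Call a web \emph{irreducible} if no subspace $U$ of $T_oX$, other than $0$ and $T_oX$, satisfies $U=\bigoplus_{a\in B}(U\cap T_oF_a)$ for every basis $B$. This condition only involves the tangent spaces at the base point.

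\begin{corollary}\label{CorollaryIrreducible}
Let $\W$ be an irreducible Thomsen web with $r\geq2$. If $\W$ is not polynomial, then $d=m+r+2$ and $\W$ is equivalent to a configuration web of $d$ points in $\PP^r$.
\end{corollary}
\begin{proof}
The tangent space to the fibre of a fibration satisfies the condition imposed on $U$. So the fibration provided by Theorem \ref{TheoremMain} is an equivalence. Its target is not a pencil web, since $r\geq2$.
\end{proof}

\section{Further developments}\label{SectionFurther}

Our results leave open the finer structure of polynomial webs. Those of Example \ref{ExampleCoefficients} are built from parallelizable webs by successive fibrations. We do not know whether this is always the case. In particular, we do not know whether ``polynomial'' can be replaced by ``parallelizable'' in Corollary \ref{CorollaryIrreducible}. The difficulty is that the terms of the central series of a Thomsen algebra need not be kernels of balanced homomorphisms.

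It would also be interesting to allow the subwebs indexed by circuits to come from arbitrary Lie groups. The proofs of Sections \ref{SectionSimple} and \ref{SectionSolvable} rely on the commutativity of the algebras $\g_T$, and new arguments would be needed.

Finally, the web considered in \cite{Pir2} is obtained from a homogeneous space by a construction of Gelfand and MacPherson, as are the configuration webs. One may ask whether a Lie algebra of relations between tangent spaces, as in Section \ref{SectionFromWebs}, can be used to characterize it.

\end{document}
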